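# A SHORT PROOF OF THE DYNAMICAL PHASE TRANSITION FOR A ONE-DIMENSIONAL COAGULATION-FRAGMENTATION PROCESS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bernardin and Toninelli proved that the heat bath dynamics on the contact set of a homogeneous pinning model of length $L$ mixes in time $L^\rho$, up to a power of $\log L$, in the localized phase, and in polylogarithmic time in the delocalized phase. We give a short, self-contained proof of both theorems. In place of an analysis of the fragmentation fronts, we test the equation for a mean hitting time against a one-parameter family of renewal measures. The argument also removes the logarithmic correction in the localized phase, and shows that the relaxation time is bounded there.

**Contents.** 1. Introduction. 2. The model. 3. Results. 4. Monotonicity. 5. Localized phase. 6. Delocalized phase.

## 1. INTRODUCTION

Bernardin and Toninelli [2] introduced a reversible process in which a segment of length $L$ is cut into fragments that split, or merge with a neighbor. Its invariant law is a homogeneous pinning model [6] with fugacity $\lambda$ and tail exponent $\rho\in(0,1)$. They showed that the equilibrium transition at $\lambda=1$ is visible in the mixing time, which is $L^\rho$ up to logarithms for $\lambda>1$ and polylogarithmic for $\lambda<1$.

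Their proof is the only one we know of. For $\lambda>1$ it combines the censoring inequality of [12], a coarse-graining into logarithmic boxes, a chain of auxiliary particle systems and a stable limit theorem. For $\lambda<1$ it uses an iterated path coupling, refined renewal asymptotics and a block dynamics. None of these is needed below. We use only monotonicity, the renewal equation and elementary facts on finite Markov chains.

Up to bounded factors in the rates, the process is a reversible nearest particle system in the sense of Spitzer [15]. Griffeath and Liggett [7] studied such systems by electrical network methods, and finite versions appear in [11, 4]. Liggett [9] proved exponential $L^2$ convergence in the supercritical phase on $\mathbb Z$. Our Proposition 2 is a finite-volume counterpart of his theorem.

Several ingredients are borrowed. The monotonicity of the dynamics, the comparison with systems bounded by frozen particles and the ideas behind both lower bounds come from [2]. Renewal measures serve as lower barriers in the work of Holley and Liggett [8], and measures with monotone density are central in [12]. The coupling of Section 5.1 is due to Brown [3]. Identity (5.9) is in the spirit of Russo's formula [13] and of the Gibbs fragmentations of [1]. The two Poincaré inequalities are proved by the martingale method [10] and by canonical paths [14, 5]. The main new step is the hitting time estimate of Section 5.2.

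## 2. THE MODEL

### 2.1. The equilibrium measure

Fix $\rho\in(0,1)$ and $\lambda>0$, and let $K(j)=\mathcal C_K\,j^{-1-\rho}$, $j\ge1$, be normalized to a probability. Throughout, $c$ and $C$ are positive constants that depend only on $\lambda$ and $\rho$ and may change from line to line.

A configuration is a set $\eta=\{x_1<\dots<x_n\}\subset\{1,\dots,L-1\}$ of particles, and $\eta_z=\mathbf 1_{z\in\eta}$. Two further particles are frozen at $x_0=0$ and $x_{n+1}=L$. The *gaps* of $\eta$ are $\ell_i=x_i-x_{i-1}$, $1\le i\le n+1$. The empty and the full configuration are written $-$ and $+$. The equilibrium measure is

$$\pi(\eta)=\pi_L(\eta)=\frac{\lambda^{n}}{Z_L(\lambda)}\prod_{i=1}^{n+1}K(\ell_i),\qquad Z_L(\lambda)=\sum_{n\ge0}\lambda^nK^{*(n+1)}(L).\tag{2.1}$$

### 2.2. The dynamics

Each site $z\in\{1,\dots,L-1\}$ is resampled at rate one from $\pi$, conditionally on the other sites. Let $l$ and $r$ be the distances from $z$ to the nearest particles strictly on its left and on its right. The update leaves $z$ empty with probability $d_z=1/(1+w_z)$, where

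$$w_z=\lambda\frac{K(l)K(r)}{K(l+r)}=\lambda\,\mathcal C_K\Big(\frac1l+\frac1r\Big)^{1+\rho},\qquad \lambda K(L)\le w_z\le\frac{4\lambda}{\min(l,r)^{1+\rho}}.\tag{2.2}$$

In particular $d_z\ge c$. We write $\mathcal L$ for the generator, $\eta^\sigma(t)$ for the process started from $\sigma$, and $\mu_t^\sigma$ for its law. Set

$$\nabla_zf(\eta)=f(\eta)-f(\eta\setminus\{z\}),\qquad Df=\sum_z\nabla_zf .$$

Note that $\nabla_zf(\eta)=0$ if $z\notin\eta$. By reversibility,

$$\mathcal E(h;f):=-\pi(h\,\mathcal Lf)=\sum_z\pi(d_z\,\nabla_zh\,\nabla_zf).\tag{2.3}$$

### 2.3. Relaxation and mixing time

The relaxation time $T_{\rm rel}$ is the best constant in the inequality $\operatorname{Var}_\pi(f)\le T_{\rm rel}\,\mathcal E(f;f)$. It satisfies $\operatorname{Var}_\pi(e^{t\mathcal L}f)\le e^{-2t/T_{\rm rel}}\operatorname{Var}_\pi(f)$. With $\|\cdot\|$ the total variation distance, the mixing time is

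$$T_{\rm mix}=\inf\Big\{t\ge0:\ \max_\sigma\|\mu^\sigma_t-\pi\|\le(2e)^{-1}\Big\}.$$

For each $L\ge2$ it is positive and finite.

## 3. RESULTS

We begin with the localized phase.

**Theorem 1.** *Let $\lambda>1$. For every $L\ge2$,*

$$cL^\rho\le T_{\rm mix}\le CL^\rho\qquad\text{and}\qquad T_{\rm rel}\le C.$$

This contains [2, Theorem 2], whose upper bound carries an extra power of $\log L$. The bound on $T_{\rm rel}$ answers a question asked in [2, Section 3].

**Theorem 2.** *Let $\lambda<1$. Then $T_{\rm rel}\le C$ for every $L\ge2$. For every $\varepsilon>0$ and $L\ge L_0(\lambda,\rho,\varepsilon)$,*

$$(1-\varepsilon)\log L\le T_{\rm mix}\le C(\log L)^2.$$

This contains [2, Theorem 3], with any exponent $C_3>2$ there. We do not address the critical point, nor the conjecture of [2] that $T_{\rm mix}=O(\log L)$ for $\lambda<1$.

### 3.1. Outline and comments

In both phases the relaxation time is bounded. A bisection argument then shows that, within time $O((\log L)^2)$, the process started from $+$ meets the one started from a $\pi$-typical configuration. For $\lambda<1$ the empty configuration is itself typical, and the upper bound follows.

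For $\lambda>1$ it remains to bound the time needed to reach an increasing set of large measure. Minus the mean hitting time is an increasing function $f$ with $\mathcal Lf\le1$. Integrating this inequality against a renewal measure of fugacity smaller than $\lambda$ bounds the mean of $Df$. In turn, $Df$ controls how the mean of $f$ varies with the fugacity. Renewal measures with correlation length of order $R$ contribute about $R^\rho$, and the sum over dyadic scales $R\le L$ is $O(L^\rho)$.

## 4. MONOTONICITY

Configurations are ordered by inclusion, and "increasing" and "decreasing" are meant in the weak sense. By (2.2), $w_z$ is an increasing function of $\eta$. We run all copies of the dynamics with the same Poisson clocks and the same uniform variables at the updates, and call this coupling $\mathbb P$. It preserves the order, also when the upper copy has an additional frozen particle. Hence $e^{t\mathcal L}$ preserves increasing functions, and

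$$\phi_t(\sigma):=\mathbb P\big(\eta^\sigma(t)\ne\eta^+(t)\big)$$

is decreasing in $\sigma$. Since every copy, including a stationary one, lies between $\eta^-$ and $\eta^+$,

$$\max_\sigma\|\mu_t^\sigma-\pi\|\le\phi_t(-).\tag{4.1}$$

The following estimate serves in both phases.

**Proposition 1.** *Suppose that $T_{\rm rel}\le1/\gamma$ for all system sizes, with $\gamma=\gamma(\lambda,\rho)>0$. Let $t_L=4\gamma^{-1}\lceil\log_2L\rceil\log L$. Then $\pi(\phi_{t_L})\le C/L$.*

*Proof.* For the system of size $N\le L$, let $\delta_N(t)$ be the supremum of $\mu_t^+(f)-\pi_N(f)$ over increasing $f$ with values in $[0,1]$. Then $\delta_1=0$.

For $N\ge2$, put $M=\lfloor N/2\rfloor$ and $B=\{\eta_M=1\}$. By (2.2), $\pi_N(B)\ge cL^{-2}$. Freeze the particle at $M$ until time $t$, and then release it for a time $s$. This can only increase the configuration. Until time $t$ the two sides are independent systems of sizes $M$ and $N-M$, with joint equilibrium $\pi_N(\cdot\mid B)$. Since $e^{s\mathcal L}f$ is increasing, replacing one side at a time by its equilibrium gives

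$$\mu^+_{t+s}(f)\le\delta_M(t)+\delta_{N-M}(t)+\pi_N(e^{s\mathcal L}f\mid B).$$

By Cauchy–Schwarz, the last term is at most $\pi_N(f)+\pi_N(B)^{-1/2}e^{-\gamma s}$. Thus

$$\delta_N(t+s)\le\delta_M(t)+\delta_{N-M}(t)+CLe^{-\gamma s}.$$

By induction on $j$, $\delta_N(js)\le (N-1)\,CLe^{-\gamma s}$ whenever $N\le\min(2^j,L)$. Taking $s=4\gamma^{-1}\log L$ yields $\delta_L(t_L)\le CL^{-2}$. Two distinct ordered configurations have different numbers of particles, so

$$\pi(\phi_{t_L})\le\mu^+_{t_L}(|\eta|)-\pi(|\eta|)\le L\,\delta_L(t_L)\le C/L.\qquad\square$$

## 5. LOCALIZED PHASE

In this section $\lambda>1$. The hypothesis of Proposition 1 is supplied by the next statement, whose proof is postponed to Section 5.5.

**Proposition 2.** *$T_{\rm rel}\le C$ for every $L\ge2$.*

### 5.1. A family of renewal measures

For $b>0$ define a probability on the positive integers, its tail and its hazard rate by

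$$k(j)=\lambda_bK(j)e^{-bj},\qquad\bar k(j)=\sum_{i\ge j}k(i),\qquad q(j)=\frac{k(j)}{\bar k(j)},$$

where $\lambda_b$ is the normalizing constant. We display the dependence on $b$ only when necessary. We have $\lambda_0=1$ and $\partial_b\log\lambda_b=m:=\sum_jjk(j)\ge1$. So there is a unique $F>0$ with $\lambda_F=\lambda$, and

$$\lambda/\lambda_b\ge1+(F-b)\qquad\text{for }0<b\le F.\tag{5.1}$$

From now on $0<b\le F$. The formula

$$\frac1{q(j)}=\sum_{i\ge0}\Big(\frac j{j+i}\Big)^{1+\rho}e^{-bi}$$

shows that $q$ is decreasing and that $q\ge1-e^{-b}$. With $R=\lceil1/b\rceil$ we have $1\le bR\le1+F$, and therefore

$$\bar k(R)\ge\sum_{j=R}^{2R}K(j)e^{-bj}\ge c\,b^\rho.\tag{5.2}$$

Consider the renewal process started at $0$ with step law $k$. Let $u(j)$ be the probability that it visits $j$, and let $\nu_b$ be the law of its trace on $\{1,\dots,L-1\}$:

$$\nu_b(\eta)=\bar k(\ell_{n+1})\prod_{i=1}^nk(\ell_i)=\frac{\lambda_b^{\,n+1}e^{-bL}}{q(\ell_{n+1})}\prod_{i=1}^{n+1}K(\ell_i).\tag{5.3}$$

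Comparing (5.3) with (2.1) and using $1-e^{-b}\le q\le1$, we obtain

$$c\,\pi\le\nu_F\le C\pi,\qquad\text{and}\qquad\nu_{F-1/L}\le C\nu_F\quad\text{if }L\ge4/F.\tag{5.4}$$

Let $g_z$ be the distance from $z$ to the nearest particle strictly on its left. The renewal process can be sampled by a scan from left to right: given independent uniform variables $V_z$, put a particle at $z$ if and only if $V_z\le q(g_z)$. This has three consequences.

**(a)** Any $j$ given sites are all empty with probability at most $e^{-bj}$, even conditionally on the configuration to their left.

**(b)** Let two scans $\eta,\eta'$ use the same variables to the right of a site $y$, and let $\eta'_y=1$. Since $q$ is decreasing, $\eta'$ contains $\eta$ to the right of $y$. The two coincide from the first particle of $\eta$ after $y$ onwards.

**(c)** The sequence $u$ is decreasing. Indeed, apply (b) with $y=1$ to an ordinary scan $\eta$. Then $\eta$ visits $j+1$ with probability $u(j+1)$, and $\eta'$ does so with probability $u(j)$.

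Finally, let $G(\eta)$ be the largest gap of $\eta$, which is a decreasing function. Cut the segment into blocks of $R$ sites. A gap longer than $(j+1)R$ contains $j$ consecutive empty blocks, so (a) gives $\nu_b(G>(j+1)R)\le bLe^{-j}$ for $j\ge1$. Summing the minimum of this bound and $1$ over $j$, we get

$$\nu_b(1+bG)\le C\big(1+\log(bL)\big)\qquad\text{for }1/L\le b\le F.\tag{5.5}$$

### 5.2. Hitting an increasing set

Let $\tau^\sigma_A$ be the first time at which $\eta^\sigma(t)\in A$.

**Proposition 3.** *For $L\ge4/F$ and every nonempty increasing set $A$,*

$$\mathbb E\,\tau^-_A\le\frac{CL^\rho}{\nu_{F-1/L}(A)}.$$

The proof rests on two lemmas. Only the first involves the dynamics.

**Lemma 1.** *Let $f$ be increasing with $\mathcal Lf\le1$, and let $W\ge0$ be decreasing. For $0<b<F$,*

$$\nu_b(W\,Df)\le\frac{C\,\nu_b(W)}{F-b}.\tag{5.6}$$

*Proof.* By (5.3), $h:=W\nu_b/\pi$ is a constant multiple of $W(\lambda_b/\lambda)^n/q(\ell_{n+1})$. Removing a particle lowers $n$ by one, and it decreases neither $W$ nor $1/q(\ell_{n+1})$. By (5.1), $-\nabla_zh\ge(F-b)h$ whenever $z\in\eta$. Since $\nabla_zf\ge0$ and $d_z\ge c$, (2.3) gives

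$$\nu_b(W)=\pi(h)\ge\pi(h\,\mathcal Lf)=\sum_z\pi\big(d_z(-\nabla_zh)\nabla_zf\big)\ge c\,(F-b)\,\nu_b(W\,Df).\qquad\square$$

**Lemma 2.** *For increasing $f$ and $0<b\le F$,*

$$\partial_b\,\nu_b(f)\le C\,b^{-1-\rho}\,\nu_b\big((1+bG)\,Df\big).\tag{5.7}$$

*Proof.* Set $k(0)=0$ and $J=(\partial_bk)*u$. The renewal equation $u=\mathbf 1_{\{0\}}+k*u$ gives the first of the identities

$$\partial_bk=J-J*k,\qquad\partial_b\bar k(\ell)=-\sum_{l=1}^{\ell-1}J(l)\,\bar k(\ell-l).\tag{5.8}$$

The second follows by summing the first over $\{1,\dots,\ell-1\}$. We claim that, for every $f$,

$$\partial_b\,\nu_b(f)=\sum_z\nu_b\Big(\frac{J(g_z)}{k(g_z)}\,\nabla_zf\Big).\tag{5.9}$$

Indeed, the coefficient of $f(\eta)$ on the right is $\nu_b(\eta)$ times

$$\sum_{i=1}^n\frac{J(\ell_i)}{k(\ell_i)}-\sum_{i=1}^n\frac{(J*k)(\ell_i)}{k(\ell_i)}-\sum_{l=1}^{\ell_{n+1}-1}\frac{J(l)\,\bar k(\ell_{n+1}-l)}{\bar k(\ell_{n+1})}.$$

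The first sum comes from the sites $z\in\eta$. The other two come from the configurations $\eta\cup\{z\}$, grouped according to the gap of $\eta$ that contains $z$. By (5.8) and (5.3), the whole expression equals $\partial_b\log\nu_b(\eta)$. This proves (5.9).

Since $\nabla_zf\ge0$, it remains to bound $J/k$ from above. We have $\partial_bk(j)=(m-j)k(j)$, and both $u(j)$ and $jK(j)$ are decreasing. Hence, for $g\ge1$,

$$J(g)=m\,u(g)-\sum_{j\le g}jk(j)u(g-j)\le u(g)\sum_{j>g}jk(j)\le u(g)\,g\,k(g)\sum_{i\ge1}e^{-bi}\le\frac{g\,u(g)}b\,k(g).$$

Decomposing according to the last renewal point before $R$ gives $\sum_{j=0}^{R-1}u(j)\bar k(R-j)=1$. With (c) and (5.2), this yields

$$\min(g,R)\,u(g)\le\sum_{j=0}^{R-1}u(j)\le\frac1{\bar k(R)}\le Cb^{-\rho}.$$

As $g\le(1+bg)\min(g,R)$, we conclude that $J(g)/k(g)\le Cb^{-1-\rho}(1+bg)$. Insert this in (5.9) and use $g_z\le G$. $\square$

*Proof of Proposition 3.* Let $f(\sigma)=-\mathbb E\,\tau_A^\sigma$. It is increasing by monotonicity. Outside $A$ we have $\mathcal Lf=1$. On $A$ the function $f$ attains its maximum $0$, so $\mathcal Lf\le0$ there. Thus Lemma 1 applies. Put $b_0=1/L$ and $b_1=F-1/L$. Since $f\ge f(-)\mathbf 1_{A^c}$,

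$$\nu_{b_1}(A)\,\mathbb E\,\tau_A^-\le\nu_{b_1}(f)-f(-)=\big[\nu_{b_0}(f)-f(-)\big]+\int_{b_0}^{b_1}\partial_b\,\nu_b(f)\,db.$$

For the bracket, delete the particles from right to left:

$$f(\eta)-f(-)=\sum_{z\in\eta}\nabla_zf(\eta\cap[1,z]).$$

If $\xi$ has rightmost particle $z$, the event $\{\eta\cap[1,z]=\xi\}$ has $\nu_{b_0}$-probability $\nu_{b_0}(\xi)/\bar k_{b_0}(L-z)\le\nu_{b_0}(\xi)/\bar k_{b_0}(L)$. By (5.2) with $R=L$, and by (5.6) with $W=1$,

$$\nu_{b_0}(f)-f(-)\le\frac{\nu_{b_0}(Df)}{\bar k_{b_0}(L)}\le CL^\rho.$$

For the integral, combine (5.7), (5.6) with $W=1+bG$, and (5.5):

$$\int_{b_0}^{b_1}\partial_b\,\nu_b(f)\,db\le C\int_{1/L}^{F-1/L}\frac{1+\log(bL)}{b^{1+\rho}(F-b)}\,db\le CL^\rho\int_1^\infty\frac{1+\log x}{x^{1+\rho}}\,dx+C(\log L)^2.$$

Here we split the range at $F/2$ and set $x=bL$ in the lower part. The right-hand side is at most $CL^\rho$. $\square$

### 5.3. Proof of Theorem 1 (upper bound)

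We may assume that $L$ is large. The set $A=\{\sigma:\phi_{t_L}(\sigma)\le1/20\}$ is increasing. By (5.4), Markov's inequality and Propositions 1 and 2,

$$\nu_{F-1/L}(A^c)\le C\pi(\phi_{t_L})\le C/L\le1/2.$$

By Proposition 3, there is $t\le CL^\rho$ such that $\mathbb P(\tau_A^->t)\le1/20$.

At time $\tau_A^-$, start a further copy of the dynamics from $+$. From then on it lies above $\eta^+$. By the strong Markov property and the definition of $A$, it coincides with $\eta^-$ at time $\tau_A^-+t_L$ with probability at least $19/20$. On that event $\eta^-$ and $\eta^+$ have met, and they stay together. Hence $\phi_{t+t_L}(-)\le1/10<(2e)^{-1}$, and (4.1) gives $T_{\rm mix}\le t+t_L\le CL^\rho$. $\square$

### 5.4. Proof of Theorem 1 (lower bound)

Let $X(\eta)=\max_{z\in\eta}\min(z,L-z)$, with $X(-)=0$. For each $j\ge1$, there are at most two sites at which a creation raises $X$ by $j$. They are at distance at least $j$ from all particles. By (2.2),

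$$\mathcal LX\le8\lambda\sum_{j\le L}j^{-\rho}\le CL^{1-\rho}.$$

Thus $\mu_t^-(X)\le CtL^{1-\rho}$, and $\mu_t^-(X\ge L/4)\le CtL^{-\rho}$. On the other hand, $\pi(X\ge L/4)\to1$ as $L\to\infty$, by (5.4) and (a). So $\|\mu_t^--\pi\|\ge1/2$ for $t\le cL^\rho$ and large $L$. The remaining values of $L$ are absorbed in the constant. $\square$

### 5.5. Proof of Proposition 2

Write $\nu=\nu_F$. By (5.4), (2.3) and $d_z\ge c$, it suffices to show that

$$\operatorname{Var}_\nu(f)\le C\sum_z\nu\big((\nabla_zf)^2\big).\tag{5.10}$$

Let $\mathcal F_y$ be generated by $\eta_1,\dots,\eta_y$, and define

$$\Delta_y=\nu(f\mid\mathcal F_{y-1},\eta_y=1)-\nu(f\mid\mathcal F_{y-1},\eta_y=0),\qquad H_z=\nu(\nabla_zf\mid\mathcal F_{z-1},\eta_z=1).$$

These are functions of the configuration to the left of $y$ and of $z$, respectively. Martingale increments are orthogonal, so

$$\operatorname{Var}_\nu(f)=\sum_y\nu\big(q(g_y)(1-q(g_y))\Delta_y^2\big)\le\sum_y\nu\big((1-\eta_y)\Delta_y^2\big).\tag{5.11}$$

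Fix the configuration to the left of $y$. Continue it by two scans as in (b), with $\eta_y=0$ and $\eta'_y=1$, and call $\mathbf P$ their joint law. For $z\ge y$ let $E_z=\{\eta\cap[y,z]=\emptyset\}$. By (a), $\mathbf P(E_z)\le e^{-F(z-y)}$. By (b), $\eta$ is obtained from $\eta'$ by deleting those particles $z\ge y$ for which $E_z$ holds. Deleting them from left to right gives

$$f(\eta')-f(\eta)=\sum_{z\ge y}\mathbf 1_{E_z}\,\eta'_z\;\nabla_zf\big((\eta\cap[1,z))\cup(\eta'\cap[z,L))\big).$$

Given the two scans up to $z$, with $\eta'_z=1$, the rest of $\eta'$ is a fresh renewal process started at $z$. Therefore

$$\Delta_y=\sum_{z\ge y}\mathbf E\big[\mathbf 1_{E_z}\,\eta'_z\,H_z(\eta)\big].$$

By Cauchy–Schwarz,

$$\Delta_y^2\le\Big(\sum_{z\ge y}e^{F(z-y)/2}\,\mathbf P(E_z)\Big)\Big(\sum_{z\ge y}e^{-F(z-y)/2}\,\mathbf E\big[H_z(\eta)^2\big]\Big),$$

and the first factor is at most $C$. Under $\mathbf P$, the law of $\eta$ is $\nu(\cdot\mid\mathcal F_{y-1},\eta_y=0)$. Hence (5.11) gives

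$$\operatorname{Var}_\nu(f)\le C\sum_y\sum_{z\ge y}e^{-F(z-y)/2}\,\nu(H_z^2)\le C\sum_z\nu(H_z^2).$$

Finally, Jensen's inequality and $q\ge1-e^{-F}$ give $\nu(H_z^2)\le C\nu((\nabla_zf)^2)$. This proves (5.10), and completes the proof of Theorem 1. $\square$

## 6. DELOCALIZED PHASE

Here $\lambda<1$, and we put $\theta=\lambda^{-1/2}$, so that $\theta>1>\theta\lambda$. If $n$ positive integers add up to $x$, one of them is at least $x/n$. Hence $K^{*n}(x)\le n^{2+\rho}K(x)$, and (2.1) gives

$$K(x)\le Z_x(\lambda)\le Z_x(\theta\lambda)\le CK(x)\qquad\text{for all }x\ge1.\tag{6.1}$$

In particular,

$$\pi(-)=\frac{K(L)}{Z_L(\lambda)}\ge c,\qquad\pi(\theta^{|\eta|})=\frac{Z_L(\theta\lambda)}{Z_L(\lambda)}\le C.\tag{6.2}$$

### 6.1. Mixing time

We show in Section 6.2 that $T_{\rm rel}\le C$. Proposition 1 and (6.2) then give

$$\phi_{t_L}(-)\le\frac{\pi(\phi_{t_L})}{\pi(-)}\le\frac CL.$$

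By (4.1), $T_{\rm mix}\le t_L\le C(\log L)^2$ for large $L$.

For the lower bound, let $0<\varepsilon<1$, start from $+$, and take $t=(1-\varepsilon)\log L$. The sites not yet updated are still occupied, and their number is binomial with mean $(L-1)L^{\varepsilon-1}$. So $\mu_t^+(|\eta|\ge L^\varepsilon/2)\to1$. By (6.2), $\pi(|\eta|\ge L^\varepsilon/2)\to0$. Thus $T_{\rm mix}\ge t$ for large $L$.

### 6.2. Relaxation time

Delete the particles of $\eta=\{x_1<\dots<x_n\}$ from left to right, and apply Cauchy–Schwarz with weights $\theta^{j-1}$:

$$\big(f(\eta)-f(-)\big)^2\le\frac\theta{\theta-1}\sum_{j=1}^n\theta^{j-1}\big(\nabla_{x_j}f(\{x_j,\dots,x_n\})\big)^2.$$

If $\xi$ has leftmost particle $z$, then by (2.1) and (6.1),

$$\sum_{\eta:\ \eta\cap[z,L)=\xi}\pi(\eta)\,\theta^{|\eta\cap[1,z)|}=\pi(\xi)\,\frac{Z_z(\theta\lambda)}{K(z)}\le C\pi(\xi).$$

Therefore

$$\operatorname{Var}_\pi(f)\le\pi\big((f-f(-))^2\big)\le C\sum_{\xi\ne-}\pi(\xi)\big(\nabla_{\min\xi}f(\xi)\big)^2\le C\,\mathcal E(f;f).$$

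This completes the proof of Theorem 2. $\square$
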